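\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\delo}{\partial\Omega}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{A short proof that BMO solvability is equivalent to the $A_\infty$ condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dindo\v{s}, Kenig and Pipher showed that the elliptic measure of a real
divergence form operator on a Lipschitz domain is in $A_\infty$ exactly when
the $BMO$ Dirichlet problem is solvable, and that the Carleson norm of a
solution is then comparable to the $BMO$ norm of its data. We give a short
proof of the full theorem. Both norms are compared with a single number, the
largest variance of the data with respect to elliptic measure. The proof uses
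no square function bounds, $L^p$ solvability, sawtooth domains or localized
elliptic measures.
\end{abstract}

\section{Introduction}

The aim of this paper is to derive the main theorem of Dindo\v{s}, Kenig and
Pipher \cite{DKP} directly from the pointwise estimates for positive
solutions. The theorem concerns an elliptic operator
$L=\operatorname{div}A\nabla$ on a Lipschitz domain $\Omega$, where $A$ is
real, bounded and measurable and may be nonsymmetric. Let $u$ denote the
solution with continuous data $f$, and $\delta$ the distance to $\delo$. Then
the elliptic measure $\omega$ is in $A_\infty$ with respect to surface measure
$\sigma$ if and only if the Carleson norm of $|\nabla u|^2\delta\,dX$ is always
controlled by the $BMO$ norm of $f$. In that case the two norms are comparable.

For the Laplacian, the comparability is due to Fefferman and Stein \cite{FS}
in a half space and to Fabes and Neri \cite{FN} in Lipschitz domains. The
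theorem of \cite{DKP} was carried to rougher domains in \cite{Z}, \cite{HL}
and \cite{CDMT}. The proofs in \cite{DKP} and \cite{Z} treat the two
inequalities between the norms by different methods. The upper bound for the
Carleson norm rests on $L^p$ solvability and on the Dahlberg--Jerison--Kenig
comparison of the square function with the nontangential maximal function
\cite{DJK}, whose proof involves good-$\lambda$ inequalities on sawtooth
domains. The lower bound passes through the elliptic measure of a subdomain.
If $\|f\|_{BMO}$ is replaced by $\|f\|_\infty$, the upper bound has a more
direct proof by stopping times \cite{CHMT} (see also \cite{C}). This weaker
estimate still implies $A_\infty$, by a more elaborate construction
\cite{KKiPT}.

We obtain both inequalities at once from the variance
\[
V(X)=\int_{\delo}|f-u(X)|^2\,d\omega^X .
\]
By its definition $V$ measures the oscillation of $f$. It is also the Green
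potential of $2A\nabla u\cdot\nabla u$. With the notation of Section 2, we show
that
\begin{equation}\label{chain}
\|f\|_{BMO(\sigma)}\approx\|f\|_{BMO(\omega)}\approx\sup_\Omega V^{1/2}
\approx\|u\|_{Car(\omega)}\approx\|u\|_{Car(\sigma)} .
\end{equation}
The two inner comparisons hold for every $L$ and have a common proof: at a
point where $V$ is largest, the distant part of either formula for $V$ can be
absorbed. The two outer comparisons are real variable consequences of
$A_\infty$. Thus the theorem of \cite{DJK}, the $L^p$ theory and the
localization all drop out. In the proof that $A_\infty$ is necessary, we use a
test function that is continuous from the start. This removes the
mollification in $BMO$ required in \cite{DKP} and \cite{HL}.

The ingredients have precedents, and our contribution is the short route
through them. In the disc, $\sup V^{1/2}$ is Garsia's norm, and its expression
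as a potential is classical \cite[Chapter VI]{G}; see also \cite{Le}. Jerison
and Kenig \cite{JK} related $BMO(\omega)$ to Green-weighted Carleson measures
for harmonic functions. For general $L$, the inequality
$\|f\|_{BMO(\omega)}\lesssim\|u\|_{Car(\omega)}$ is proved by localization in
\cite{DKP}, and $\|u\|_{Car(\omega)}\lesssim\|f\|_\infty$ is in \cite{AHMT} and
\cite{FP}. It is known that an $A_\infty$ change of measure preserves $BMO$
(\cite{MW}, \cite{DKP}) and Carleson conditions (see \cite{FP}). We include a
proof, modelled on the usual proof of Carleson's embedding lemma. For the
necessity of $A_\infty$ we keep the plan of \cite{DKP}, which takes the
logarithm of a maximal function from \cite{CR} and \cite{JJ}, and we use
boundary decay as Hofmann and Le do in \cite{HL}.

We take for granted the De Giorgi--Nash--Moser theory, the boundary estimates
of \cite{CFMS}, and the basic properties of $BMO$ and $A_\infty$. The
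statements we need are listed at the start of Section 3. Those about $L$ hold
for every operator, including operators whose elliptic measure is singular.

\section{Definitions and Statements of Main Theorems}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain of diameter
$d$. The real measurable matrix $A$ satisfies
$A\xi\cdot\xi\ge\lambda|\xi|^2$ and $|A|\le\lambda^{-1}$. Throughout,
$f\in C(\delo)$ is real valued, and
\[
u(X)=\int_{\delo}f\,d\omega^X
\]
is the solution of $Lu=0$ that is continuous on $\overline\Omega$ and equals
$f$ on $\delo$. We put $\omega=\omega^{P_0}$, where $P_0$ maximizes
$\delta(X)=\dist(X,\delo)$. By Harnack's inequality any other pole gives a
comparable measure. Implicit constants depend on $n$, $\lambda$ and the
Lipschitz character of $\Omega$, on any parameter shown as a subscript, and on
the $A_\infty$ constants when that condition is assumed.

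\begin{definition}
For $Q\in\delo$ and $r>0$, the surface ball and its Carleson region are
$\Delta=\Delta_r(Q)=\delo\cap B(Q,r)$ and $T(\Delta)=\Omega\cap B(Q,r)$, where
$B(Q,r)$ is the open ball. We write $K\Delta=\Delta_{Kr}(Q)$. A point
$X\in T(\Delta)$ is a $\kappa$-corkscrew point of $\Delta$ if
$\delta(X)\ge\kappa r$.
\end{definition}

If $r>d$, then $\Delta=\delo$ and $T(\Delta)=\Omega$, so conditions on all
surface balls need only be checked for $r\le 2d$. For such $r$ we have
$\sigma(\Delta)\approx r^{n-1}$, and we fix a corkscrew point $X_\Delta$ with
$\kappa\approx1$. For $Y\in\Omega$, choose a nearest point $\hat Y\in\delo$ in
a Borel way and set
\[
\Delta_Y=\Delta_{2\delta(Y)}(\hat Y),\qquad B_Y=B(Y,\delta(Y)/2).
\]
Then $B_Y\subset T(\Delta_Y)$, and $\Delta_Y\subset4\Delta$ whenever
$Y\in T(\Delta)$.

\begin{definition}
For a doubling measure $\alpha$ on $\delo$, set
\begin{align*}
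\|f\|_{BMO(\alpha)}^2&=\sup_\Delta\ \inf_{c\in\R}\ \alpha(\Delta)^{-1}
\int_\Delta|f-c|^2\,d\alpha,\\
\|u\|_{Car(\alpha)}^2&=\sup_\Delta\ \alpha(\Delta)^{-1}
\int_{T(\Delta)}|\nabla u(Y)|^2\,\delta(Y)^{2-n}\alpha(\Delta_Y)\,dY .
\end{align*}
\end{definition}

Since $\delta(Y)^{2-n}\sigma(\Delta_Y)\approx\delta(Y)$, the choice
$\alpha=\sigma$ gives the usual Carleson norm:
\[
\|u\|_{Car(\sigma)}^2\approx\sup_\Delta\ \sigma(\Delta)^{-1}
\int_{T(\Delta)}|\nabla u(Y)|^2\delta(Y)\,dY .
\]

\begin{definition}
We write $\beta\in A_\infty(\alpha)$ if each $\varepsilon>0$ admits an $\eta>0$
such that $\alpha(E)<\eta\,\alpha(\Delta)$ implies
$\beta(E)<\varepsilon\beta(\Delta)$, for all surface balls $\Delta$ and Borel
sets $E\subset\Delta$.
\end{definition}

\begin{definition}
The operator $L$ is $BMO$ solvable if, for some constant $C_0$,
\begin{equation}\label{solv}
\|u\|_{Car(\sigma)}\le C_0\|f\|_{BMO(\sigma)}\qquad\text{for all }f\in C(\delo).
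\end{equation}
\end{definition}

Here are the main theorem of \cite{DKP} and its consequence for $L^p$ data.

\begin{theorem}[Dindo\v{s}--Kenig--Pipher]\label{main}
If $\omega\in A_\infty(\sigma)$, then $L$ is $BMO$ solvable, and moreover
\[
\|u\|_{Car(\sigma)}\approx\|f\|_{BMO(\sigma)}\qquad\text{for all }f\in C(\delo).
\]
If $L$ is $BMO$ solvable, then $\omega\in A_\infty(\sigma)$, with constants
determined by $C_0$, $n$, $\lambda$ and the Lipschitz character of $\Omega$.
\end{theorem}

\begin{theorem}[Dindo\v{s}--Kenig--Pipher]\label{stab}
If $L$ is $BMO$ solvable, then for all sufficiently large $p<\infty$ the
nontangential maximal function $Nu$ satisfies
$\|Nu\|_{L^p(\sigma)}\le C_p\|f\|_{L^p(\sigma)}$ for every $f\in C(\delo)$.
\end{theorem}

\section{Proofs}

Besides Harnack's inequality and the interior estimates, we use three standard
properties of $L$. They come from \cite{CFMS} and \cite[Chapter 1]{K}; for
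nonsymmetric $A$ see \cite[Section 1]{KKoPT} and, in the plane, also \cite{KR}.

\begin{itemize}
\item[(P1)] \emph{Change of pole.} The measure $\omega$ is doubling. If $X$ is
a $\kappa$-corkscrew point of $\Delta$, then
$\omega^X(E)\approx_\kappa\omega(E)/\omega(\Delta)$ for Borel sets
$E\subset\Delta$.

\item[(P2)] \emph{Boundary decay.} Let $\Delta=\Delta_r(Q)$, $r\le2d$, and let
$v\ge0$ be a solution in $T(\Delta)$ that vanishes continuously on $\Delta$.
Then, for a fixed $\gamma>0$,
\[
v(X)\lesssim\big(|X-Q|/r\big)^{\gamma}\sup_{T(\frac12\Delta)}v,
\qquad X\in T(\tfrac12\Delta).
\]
If $v$ is a nonnegative solution in all of $\Omega$, the supremum is
$\lesssim v(X_\Delta)$.

\item[(P3)] \emph{Green's function.} Let $G(\cdot,Y)$ be the Green's function
of $-L$ with pole $Y$. Then
\[
G(Z,Y)\approx\delta(Y)^{2-n}\omega^Z(\Delta_Y),\qquad
Z\in\Omega\setminus T(2\Delta_Y).
\]
For $Z\in B_Y$ it is comparable to $|Z-Y|^{2-n}$ if $n\ge3$, and to
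$\log(\delta(Y)/|Z-Y|)$ if $n=2$. The Riesz representation holds: if
$v\in C(\overline\Omega)\cap W^{1,2}_{loc}(\Omega)$ vanishes on $\delo$ and
$-Lv=\mu$ with $0\le\mu\in L^1_{loc}(\Omega)$, then
$v=\int_\Omega G(\cdot,Y)\mu(Y)\,dY$ a.e.
\end{itemize}

We also use two classical facts about doubling measures $\alpha,\beta$ on
$\delo$; see \cite{CF} and \cite{ST}.

\begin{itemize}
\item[(R1)] If $\beta\in A_\infty(\alpha)$, then $\alpha\in A_\infty(\beta)$.
Also $d\beta=w\,d\alpha$, and for some $q>1$ the reverse H\"older inequality
$\big(\alpha(\Delta)^{-1}\int_\Delta w^q\,d\alpha\big)^{1/q}
\lesssim\beta(\Delta)/\alpha(\Delta)$ holds for all $\Delta$.

\item[(R2)] (John--Nirenberg) Replacing the exponent $2$ in the definition of
$BMO(\alpha)$ by any $p\in[1,\infty)$ gives an equivalent norm.
\end{itemize}

\noindent{\it Proof of Theorem \ref{main}.} We first assume (\ref{solv}) and
prove that $\omega\in A_\infty(\sigma)$.

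We claim that if $f\ge0$ vanishes on a surface ball $\Delta'$ of radius at most
$2d$, then
\begin{equation}\label{claim}
u(X_{\Delta'})\lesssim\|u\|_{Car(\sigma)} .
\end{equation}
Indeed, by (P2) there is a fixed $\tau\in(0,\frac12)$ with
$u(X_{\tau\Delta'})\le\frac12u(X_{\Delta'})$. Hence
$u(X_{\Delta'})\le2\big(u(X_{\Delta'})-u(X_{\tau\Delta'})\big)$. These two
points are joined by a chain of boundedly many balls $B(Y,\delta(Y)/4)$. On
each of them, local boundedness and Poincar\'e's inequality give
\[
\operatorname{osc}u\lesssim
\Big(\delta(Y)^{2-n}\int_{B_Y}|\nabla u|^2\Big)^{1/2}
\lesssim\|u\|_{Car(\sigma)} .
\]
This proves (\ref{claim}).

Now let $\Delta$ have radius $r\le2d$, and let $E\subset\Delta$ be a Borel set
with $\sigma(E)<\eta\,\sigma(\Delta)$ and $\omega(E)>0$. For a fixed small
$b>0$, the ball $\Delta$ contains two points at distance at least $6br$. One
of them is therefore the center of a surface ball $\Delta'$ of radius $br$ with
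$\omega(E\cap3\Delta')\le\omega(E)/2$. Choose a compact set
$F\subset E\setminus3\Delta'$ with $\omega(F)\ge\omega(E)/3$. For small
$\varepsilon>0$, the continuous function $g=(1-\dist(\cdot,F)/\varepsilon)_+$
satisfies
\[
g=1\text{ on }F,\qquad g=0\text{ on }2\Delta',\qquad
\int_{\delo} g\,d\sigma<\eta\,\sigma(\Delta).
\]
We take its maximal function with respect to a continuous kernel:
\[
g^*(Q)=\sup_{0<s\le2d}\
\frac{\int(s-|P-Q|)_+\,g(P)\,d\sigma(P)}{\int(s-|P-Q|)_+\,d\sigma(P)} .
\]
The quotient extends continuously to the compact set $\delo\times[0,2d]$, with
value $g(Q)$ at $s=0$. So $g^*$ is continuous and $g^*\ge g$. On $\Delta'$ only
radii $s>br$ contribute, so $g^*\le C_1\eta$ there, with $C_1$ a fixed
constant. By doubling, $g^*$ is comparable to the centered Hardy--Littlewood
maximal function $Mg$. The Coifman--Rochberg estimate\footnote{We recall the
proof of this estimate from \cite{CR}. Given a surface ball $\Delta_0$, let
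$a=\inf_{\Delta_0}Mg>0$. By doubling, $g$ has average $\lesssim a$ on every
ball centered in $\Delta_0$ whose radius is at least that of $\Delta_0$. So
$Mg\le Ca+M(g\chi_{2\Delta_0})$ on $\Delta_0$, and
$\int_{2\Delta_0}g\,d\sigma\lesssim a\,\sigma(\Delta_0)$. The weak $(1,1)$
inequality gives $\sigma(\Delta_0\cap\{Mg>ta\})\lesssim\sigma(\Delta_0)/t$.
Hence $\int_{\Delta_0}\log^2(Mg/a)\,d\sigma\lesssim\sigma(\Delta_0)$.}
$\|\log Mg\|_{BMO(\sigma)}\lesssim1$ thus holds for $g^*$ as well. Taking the
positive part does not increase the $BMO$ norm, so
\[
f=\log^+\frac{g^*}{C_1\eta}
\]
has $\|f\|_{BMO(\sigma)}\lesssim1$. This function is continuous and
nonnegative, and it vanishes on $\Delta'$. If $C_1\eta<1$, it equals
$\log(1/(C_1\eta))$ on $F$. Applying in turn (P1), Harnack's inequality,
(\ref{claim}) and (\ref{solv}), we get
\[
\frac{\omega(E)}{\omega(\Delta)}\,\log\frac1{C_1\eta}
\lesssim u(X_\Delta)\approx u(X_{\Delta'})
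\lesssim\|u\|_{Car(\sigma)}\lesssim C_0 .
\]
The logarithm tends to infinity as $\eta\to0$, so $\omega\in A_\infty(\sigma)$.

\bigskip

\noindent{\it Proof of the Converse.} Consider the variance
\begin{equation}\label{var}
V(X)=\min_{c\in\R}\int_{\delo}|f-c|^2\,d\omega^X
=\int_{\delo}f^2\,d\omega^X-u(X)^2 ,
\end{equation}
where the minimum is attained at $c=u(X)$. We need two lemmas.

\begin{lemma}\label{garsia}
For every operator $L$ and every $f\in C(\delo)$,
\[
\|f\|_{BMO(\omega)}^2\approx\sup_\Omega V\approx\|u\|_{Car(\omega)}^2 .
\]
\end{lemma}

\begin{lemma}\label{change}
If $\alpha,\beta$ are doubling and $\beta\in A_\infty(\alpha)$, then
\[
\|f\|_{BMO(\beta)}\lesssim\|f\|_{BMO(\alpha)},\qquad
\|u\|_{Car(\beta)}\lesssim\|u\|_{Car(\alpha)},
\]
with constants depending on the doubling and $A_\infty$ constants.
\end{lemma}

If $\omega\in A_\infty(\sigma)$, then by (R1) Lemma \ref{change} applies to
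$\sigma$ and $\omega$ in either order. Together with Lemma \ref{garsia} this
gives (\ref{chain}), and hence the theorem. It remains to prove the lemmas.

\medskip

\noindent{\it Proof of Lemma \ref{garsia}.} The first formula in (\ref{var})
shows that $V$ is a minimum of nonnegative solutions. It therefore inherits
Harnack's inequality:
\begin{equation}\label{harnack}
V(Z)\approx V(X),\qquad Z\in B_X .
\end{equation}
The second shows that $V\in C(\overline\Omega)\cap W^{1,2}_{loc}(\Omega)$, that
$V=0$ on $\delo$, and that $-LV=L(u^2)=2A\nabla u\cdot\nabla u$ weakly. By (P3),
for a.e. $Z\in\Omega$,
\begin{equation}\label{pot}
V(Z)=\int_\Omega G(Z,Y)\mu(Y)\,dY,\qquad
\mu=2A\nabla u\cdot\nabla u\approx|\nabla u|^2 .
\end{equation}

Averaging in $Z$ removes the singularity of $G$. Precisely, if $X$ is a
$\kappa$-corkscrew point of a surface ball $\Delta$ of radius $r$, then
\begin{equation}\label{avg}
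|B_X|^{-1}\int_{B_X}G(Z,Y)\,dZ\approx_\kappa
\delta(Y)^{2-n}\,\frac{\omega(\Delta_Y)}{\omega(\Delta)}
\qquad\text{for all }Y\in T(\Delta).
\end{equation}
When $\delta(Y)\le\delta(X)/8$, the ball $B_X$ misses $T(2\Delta_Y)$, and
(\ref{avg}) follows from (P3), Harnack's inequality and (P1) for $4\Delta$.
Otherwise $\delta(Y)\approx_\kappa r$, and both sides are
$\approx_\kappa r^{2-n}$. For the right side this is doubling. For the left
side it follows from the size of $G(\cdot,Y)$ on $B_Y$ and Harnack's inequality
outside $B_Y$.

Let $m=\sup_\Omega V$, which is finite. For any $\Delta$ of radius at most
$2d$, (P1) gives
\begin{equation}\label{easy}
\omega(\Delta)^{-1}\int_\Delta|f-u(X_\Delta)|^2\,d\omega
\lesssim V(X_\Delta)\le m .
\end{equation}
Likewise (\ref{pot}) and (\ref{avg}), with $X=X_\Delta$, give
\[
\omega(\Delta)^{-1}\int_{T(\Delta)}|\nabla u|^2\delta(Y)^{2-n}
\omega(\Delta_Y)\,dY\lesssim|B_X|^{-1}\int_{B_X}V\,dZ\le m .
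\]
So both squared norms are $\lesssim m$.

For the opposite inequalities, assume $m>0$ and choose $X\in\Omega$ with
$V(X)=m$. Let $\Delta=K\Delta_X$, where $K\ge2$ will be fixed below, and let
$c=\omega(\Delta)^{-1}\int_\Delta f\,d\omega$. We split (\ref{var}) and
(\ref{pot}) into near and distant parts:
\begin{align}
V(Z)&\le\int_\Delta|f-c|^2\,d\omega^Z+v_1(Z),
& v_1(Z)&=\int_{\delo\setminus\Delta}|f-c|^2\,d\omega^Z,\label{s1}\\
V(Z)&=\int_{T(\Delta)}G(Z,\cdot)\,\mu+v_2(Z),
& v_2(Z)&=\int_{\Omega\setminus T(\Delta)}G(Z,\cdot)\,\mu .\label{s2}
\end{align}
We claim that, with a constant independent of $K$,
\begin{equation}\label{tail}
v_1+v_2\lesssim K^{-\gamma}m\qquad\text{on }B_X .
\end{equation}
If the radius of $\Delta$ exceeds $d$, both functions are zero, so suppose it
does not. The function $v_1$ is a nonnegative solution in $\Omega$. Its data
are bounded and are zero on the relatively open set $\Delta$, so it vanishes
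continuously there. By Jensen's inequality and (\ref{easy}),
\[
v_1(X_\Delta)\le V(X_\Delta)+|u(X_\Delta)-c|^2\lesssim m .
\]
The potential $v_2$ is finite a.e. and has no mass in $T(\Delta)$, so it is a
solution there. Since $0\le v_2\le V\le m$ in $T(\Delta)$, it too vanishes
continuously on $\Delta$. Finally
$B_X\subset T(K^{-1}\Delta)$, so (P2) gives (\ref{tail}).

By (\ref{harnack}) we have $V\approx m$ on $B_X$. We can therefore fix $K$,
independently of $f$, so that $v_1+v_2\le V/2$ on $B_X$. The point $X$ is a
$(2K)^{-1}$-corkscrew point of $\Delta$. From (\ref{s1}) and (P1),
\[
m=V(X)\le2\int_\Delta|f-c|^2\,d\omega^X\lesssim\|f\|_{BMO(\omega)}^2 .
\]
From (\ref{s2}) and (\ref{avg}),
\[
m\approx|B_X|^{-1}\int_{B_X}V\,dZ
\le2|B_X|^{-1}\int_{B_X}\int_{T(\Delta)}G(Z,Y)\mu(Y)\,dY\,dZ
\lesssim\|u\|_{Car(\omega)}^2 .
\]
This proves Lemma \ref{garsia}.\qed

\medskip

\noindent{\it Proof of Lemma \ref{change}.} Fix $\Delta$. The norms do not
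change when a measure is multiplied by a positive constant, so we may assume
$\alpha(\Delta)=\beta(\Delta)=1$. Then $\int_{4\Delta}w^q\,d\alpha\lesssim1$, by
(R1) and doubling. With $q'=q/(q-1)$, H\"older's inequality and (R2) give the
first assertion:
\[
\inf_c\int_\Delta|f-c|^2\,d\beta
\lesssim\inf_c\Big(\int_\Delta|f-c|^{2q'}\,d\alpha\Big)^{1/q'}
\lesssim\|f\|_{BMO(\alpha)}^2 .
\]

For the second, put
\[
d\nu=|\nabla u|^2\delta(Y)^{2-n}\alpha(\Delta_Y)\,dY,\qquad
U_t=\{Y\in T(\Delta):\beta(\Delta_Y)>t\,\alpha(\Delta_Y)\}.
\]
If $Y\in U_t$, then $\alpha(\Delta_Y)\le t^{-q}\int_{\Delta_Y}w^q\,d\alpha$ by
Jensen's inequality. Apply Vitali's covering lemma to the balls
$B(\hat Y,2\delta(Y))$, $Y\in U_t$. It selects disjoint surface balls
$\Delta_i=\Delta_{Y_i}\subset4\Delta$ such that the regions $T(5\Delta_i)$
cover $U_t$. Thus
\[
\nu(U_t)\le\sum_i\nu(T(5\Delta_i))
\lesssim\|u\|_{Car(\alpha)}^2\sum_i\alpha(\Delta_i)
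\lesssim t^{-q}\,\|u\|_{Car(\alpha)}^2 .
\]
Also $\nu(U_t)\le\nu(T(\Delta))\le\|u\|_{Car(\alpha)}^2$. Since $q>1$,
\[
\int_{T(\Delta)}|\nabla u|^2\delta(Y)^{2-n}\beta(\Delta_Y)\,dY
=\int_0^\infty\nu(U_t)\,dt\lesssim\|u\|_{Car(\alpha)}^2 .
\]
This proves Lemma \ref{change}, and with it Theorem \ref{main}.\qed

\medskip

\noindent{\it Proof of Theorem \ref{stab}.} We argue as in \cite{DKP}. Theorem
\ref{main} and (R1) give a reverse H\"older inequality for $d\omega/d\sigma$
with some exponent $q>1$. It then holds with exponent $p'$ for every
$p\in[q',\infty)$. This is the classical criterion for the bound
$\|Nu\|_{L^p(\sigma)}\le C_p\|f\|_{L^p(\sigma)}$; see \cite[Chapter 1]{K}.\qed

\end{document}
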